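# A short proof of the cyclic semiampleness criteria on $\overline M_{0,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedorchuk showed that a balanced cyclic quadratic form yields semiample divisors on $\overline M_{0,n}$ for all $n$, and he gave a related numerical test for symmetric divisors. We derive both results from one identity in $\operatorname{Pic}(\overline M_{0,n})$, valid over $\mathbb Z$. In this identity, the coefficient of each boundary divisor is the slack in one of the assumed inequalities. It also gives global generation without passing to a multiple.

## 1. Introduction

Let $\overline M_{0,n}$, $n\ge3$, be the moduli space of stable $n$-pointed rational curves over $\operatorname{Spec}\mathbb Z$. Keel computed its Picard group [Ke], but its nef and semiample cones are not known in general. The F-conjecture proposed a finite test for nefness, and a recent preprint of Alexeev gives counterexamples [Al]. This note concerns the sufficient conditions for semiampleness found by Fedorchuk [F14], which we first recall.

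Let $f\colon G\to\mathbb Q$ be an even function on an abelian group, and let $\vec d=(d_1,\dots,d_n)\in G^n$ have sum zero. Put $d(I)=\sum_{i\in I}d_i$ and
$$
\mathfrak D(f;\vec d)=\sum_{i=1}^n f(d_i)\psi_i-\sum_{I,J}f(d(I))\,\Delta_{I,J},
$$
where the second sum runs over the boundary divisors. A class is *boundary semiample* if, for each point $[C]$, it is represented by an effective boundary $\mathbb Q$-divisor avoiding $[C]$. Such a class is semiample.

For $G=\mathbb Z_m$, set
$$
q(a)=\tfrac12\bigl(f(a+1)+f(a-1)-2f(a)\bigr),\qquad Q_f(x)=\sum_{j,k\in\mathbb Z_m}q(j-k)\,x_jx_k .
$$
For a finite set $S\subset\mathbb Z$, let $x(S)\in\mathbb Z^m$ count the elements of $S$ in each residue class, and put $v_r=x(\{0,\dots,r-1\})$. The form $Q_f$ is *balanced* if $Q_f(x)\ge Q_f(v_r)$ for every $r\geq0$ and every $x\in\mathbb Z^m$ with coordinate sum $r$. It is *weakly balanced* if this holds for $x\in\{0,1\}^m$. Since $\sum_a q(a)=0$, adding $(1,\dots,1)$ to $x$ does not change $Q_f(x)$.

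### 1.1. Earlier approaches

The proof in [F14] encodes the relations $\psi_i+\psi_j=\sum_{i\in I,\,j\in J}\Delta_{I,J}$ as weightings of a complete graph. It introduces several notions of effectivity for $f$ and reduces to zero-dimensional strata. It then builds a weighting from a subdivided polygon and computes its flow through every vertex and across every cut. The form $Q_f$ appears at the end of this computation. We know of no other proof.

Moon and Swinarski [MS] treat symmetric divisors by linear programming on graphs. Cavey and Genlik [CG, Theorem B] single out the $n$-th marking and parametrize effective boundary expressions by weights on pairs of the remaining markings.

### 1.2. Our results

We prove the main results of [F14], Theorems 5.3.9 and 5.4.2, in the following form.

**Main Theorem.** *Let $f\colon\mathbb Z_m\to\mathbb Q$ be even, with $f(0)=0$.*

1. *If $Q_f$ is balanced, then $\mathfrak D(f;\vec d)$ is boundary semiample for all $n$ and all $\vec d$.*
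2. *If $Q_f$ is weakly balanced, the same holds whenever the $d_i$ are non-negative integers with sum $m$.*
3. *Let $D=\sum_{r=2}^{\lfloor n/2\rfloor}a_r\Delta_r$ be symmetric. Set $a_0=a_1=0$ and $a_{-r}=a_r$, with indices modulo $n$. Then $D$ is boundary semiample provided that*
$$
2a_{|S|}\ \ge\sum_{i,j\in S}\bigl(a_{i-j+1}+a_{i-j-1}-2a_{i-j}\bigr)\qquad\text{for all }S\subset\mathbb Z_n. \tag{1.2.1}
$$

*If the values of $f$, respectively the $a_r$, are integers, then the line bundle is generated by $(n-2)!$ sections that vanish only along the boundary.*

The last assertion strengthens [F14], which generates $2D$ by $(2n-5)!!$ sections.

The right side of (1.2.1) is printed with the opposite sign in [F14, (5.4.3)]. That is a misprint: the hypothesis used in the proof there is weak balancedness, which is (1.2.1). For $n=4$, the printed inequalities for $S=\{0,1\}$ and $S=\{0,2\}$ would force $D=0$.

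The simplification comes from treating the $n$-th marking as a root. Then *every quadratic form in $n-1$ variables is a relation in the Picard group* (Lemma 2.2.1), so the form in the hypothesis can be added directly to the divisor. No weighting has to be constructed and no flow computed, and the balanced and weakly balanced cases become one statement.

Two ideas are taken from Fedorchuk [F13, F14]: ordering the markings compatibly with the dual tree, and replacing a marking of weight $d_i$ by $d_i$ consecutive points. The resulting boundary divisors are the same as his. Lemma 2.2.1 restates standard relations, in a form close to that of [CG].

The proof occupies Sections 2 and 3. Section 4, which it does not use, gives the converse, a version for arbitrary abelian groups, and the second criterion of [F14]. We do not revisit the nefness results or the computer calculations of [F14, §§7–8].

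**Notation and conventions.** We write $[n]=\{1,\dots,n\}$. A boundary divisor is denoted $\Delta_I$, where $I$ is the side of its partition not containing $n$. We also put
$$
\Delta_{\{i\}}=-\psi_i,\qquad \Delta_{[n-1]}=-\psi_n .
$$
Sums over $I$ run over all non-empty subsets of $[n-1]$. Since $f(d_n)=f(d([n-1]))$, we have
$$
\mathfrak D(f;\vec d)=-\sum_I f(d(I))\,\Delta_I. \tag{1.2.2}
$$
The scheme $\overline M_{0,n}$ is smooth and projective over $\mathbb Z$ with geometrically integral fibers. Its Picard group therefore injects into that of the complex fiber, and the standard divisor relations hold over $\mathbb Z$.

## 2. Preliminaries

### 2.1. Boundary divisors through a point

**Lemma 2.1.1.** *For every point $[C]$, there is an ordering of $[n-1]$, beginning with $1$, in which $I$ is an interval for every boundary divisor $\Delta_I$ containing $[C]$.*

*Proof.* These sets $I$ consist of the markings that a node of $C$ separates from $n$. Since the dual graph is a tree, any two of them are nested or disjoint.

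Any such family of non-empty subsets of a finite set $V$ can be made into intervals, with a prescribed first element. This is clear if no member is a proper subset. Otherwise take a maximal proper member $K$. Every proper member lies in $K$ or in $V\setminus K$. Order these two sets by induction, and put first the one containing the prescribed element. ∎

### 2.2. Quadratic relations

We use the standard formula [AC, §2]: for distinct $i,j,k$, the class $\psi_i$ is the sum of the boundary divisors that separate $i$ from both $j$ and $k$.

**Lemma 2.2.1.** *Let $R=\mathbb Z$ or $\mathbb Q$. Let $P$ be a quadratic form in $\xi_1,\dots,\xi_{n-1}$ with coefficients in $R$, and let $P(I)$ be its value at the indicator vector of $I$. Then*
$$
\sum_I P(I)\,\Delta_I=0\quad\text{in }\operatorname{Pic}(\overline M_{0,n})\otimes R.
$$

*Proof.* Let $i\ne j$. For $P=\xi_i\xi_j$, the assertion is the formula for $\psi_n$ relative to $i,j$. For $P=\xi_i(\xi_i-\xi_j)$, it is the formula for $\psi_i$ relative to $j,n$. These forms span all quadratic forms over $R$. ∎

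## 3. Cyclic semiample divisors

### 3.1. Intervals as minimizers

Let $f\colon\mathbb Z\to\mathbb Q$ be any even function with $f(0)=0$, and define $q$ as in the introduction. For a finite set $S\subset\mathbb Z$, put
$$
E(S)=\sum_{s,t\in S}q(s-t).
$$
Extending an interval of $r$ integers by one element increases $E$ by $\sum_{a=-r}^{r}q(a)$. This sum telescopes to $f(r+1)-f(r)$ because $f$ is even. Hence
$$
E(S)=f(|S|)\quad\text{whenever $S$ is an interval.} \tag{3.1.1}
$$

**Theorem 3.1.2.** *Let $d_1,\dots,d_{n-1}$ be non-negative integers with sum $N$, and let $d_n=-N$. Suppose that $E(S)\ge f(|S|)$ for all $S\subset[N]$. Then $\mathfrak D(f;\vec d)$ is boundary semiample. If $f$ is integer-valued, then $\mathfrak D(f;\vec d)$ is generated by $(n-2)!$ sections that vanish only along the boundary.*

*Proof.* Fix $[C]$, and renumber $[n-1]$ according to Lemma 2.1.1. Cut $[N]$ into consecutive intervals $S_1,\dots,S_{n-1}$ of sizes $d_1,\dots,d_{n-1}$, and put $S_I=\bigcup_{i\in I}S_i$. Then $E(S_I)=P(I)$ for the quadratic form
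$$
P=\sum_{i,j}\ \sum_{s\in S_i,\ t\in S_j}q(s-t)\,\xi_i\xi_j .
$$
Adding the relation of Lemma 2.2.1 to (1.2.2) gives
$$
\boxed{\ \mathfrak D(f;\vec d)=\sum_I\bigl(E(S_I)-f(|S_I|)\bigr)\,\Delta_I.\ } \tag{3.1.3}
$$
Every coefficient is non-negative by hypothesis. If $I$ is an interval, then so is $S_I$, and the coefficient vanishes by (3.1.1). This removes the $\psi$-classes and all boundary divisors through $[C]$. Thus (3.1.3) is an effective boundary divisor avoiding $[C]$.

If $f$ is integer-valued, then $q(0)=f(1)$ and all $2q(a)$ are integers. So $P$ has integer coefficients, and (3.1.3) holds integrally. The divisor depends only on the ordering, and there are $(n-2)!$ orderings beginning with $1$. ∎

### 3.2. Proof of the Main Theorem

View $f$ as a periodic function on $\mathbb Z$. Then $E(S)=Q_f(x(S))$, and so $Q_f(v_r)=f(r)$ by (3.1.1). Consequently $E(S)\ge f(|S|)$ for every finite $S$ if $Q_f$ is balanced, and for every $S\subset[m]$ if $Q_f$ is weakly balanced.

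For (1), represent $d_1,\dots,d_{n-1}$ by non-negative integers and apply Theorem 3.1.2. For (2), do the same, noting that $N=m-d_n\le m$. For (3), take $m=n$, $f(r)=-a_r$ and $\vec d=(1,\dots,1)$. Then $\mathfrak D(f;\vec d)=D$, and (1.2.1) says exactly that $E(S)\ge f(|S|)$. ∎

## 4. Complements and examples

### 4.1. The converse

The next proposition is known. The basis is due to Gibney and Keel, and the alternating expansion to Carr [Ca]. Both follow quickly from Lemma 2.2.1.

Write $(s,t]=\{s+1,\dots,t\}$. Each non-empty $I\subset[n-1]$ is uniquely of the form $(t_1,t_2]\cup\dots\cup(t_{2k-1},t_{2k}]$ with $t_1<\dots<t_{2k}$. For a function $h$ on such sets, put
$$
\widehat h(I)=\sum_{i<j}(-1)^{i+j+1}\,h\bigl((t_i,t_j]\bigr).
$$
Note that $\widehat h=h$ on intervals.

**Proposition 4.1.1.** *The $\Delta_I$ with $I$ not an interval form a $\mathbb Z$-basis of $\operatorname{Pic}(\overline M_{0,n})$, and*
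$$
-\sum_I h(I)\,\Delta_I=\sum_I\bigl(\widehat h(I)-h(I)\bigr)\Delta_I .
$$

*Proof.* Let $\xi$ be the indicator vector of $I$, with $\xi_0=\xi_n=0$. Then $\xi_{t+1}-\xi_t$ equals $(-1)^{i+1}$ at $t=t_i$ and is zero elsewhere. So $\widehat h(I)$ is the value of the quadratic form
$$
-\sum_{0\le s<t\le n-1}h\bigl((s,t]\bigr)(\xi_{s+1}-\xi_s)(\xi_{t+1}-\xi_t),
$$
and Lemma 2.2.1 gives the formula, integrally if $h$ is integral.

By [Ke], the Picard group is generated by boundary divisors and is free of rank $2^{n-1}-1-\binom n2$. The formula shows that the non-interval divisors generate it, and their number equals this rank. ∎

Thus (3.1.3) is the expansion of $\mathfrak D(f;\vec d)$ in a $\mathbb Z$-basis. In particular, the global generation in the Main Theorem holds whenever the class is integral, even if $f$ is not. We also recover the necessity part of [F14, Proposition 5.3.1].

**Corollary 4.1.2.** *Let $f\colon\mathbb Z_m\to\mathbb Q$ be even, with $f(0)=0$. If $\mathfrak D(f;\vec d)$ is an effective combination of non-interval divisors for all $\vec d$ in part (1), respectively part (2), of the Main Theorem, then $Q_f$ is balanced, respectively weakly balanced.*

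*Proof.* Take $d_1=\dots=d_{n-1}=1$, so that $S_I=I$. The identity (3.1.3) holds without any positivity assumption. Uniqueness of its coefficients gives $Q_f(x(I))\ge f(|I|)$ for all $I\subset[n-1]$.

As $n$ grows, $x(I)$ runs through all vectors with non-negative entries. This suffices for balancedness, since we may add multiples of $(1,\dots,1)$. For weak balancedness, take $n=m+1$ and $d_n=0$. ∎

### 4.2. Arbitrary abelian groups

**Theorem 4.2.1.** *Let $f\colon G\to\mathbb Q$ be even. Suppose that for all $k\ge2$ and all $g_1,\dots,g_{2k}\in G$,*
$$
f(g_1-g_2+\dots+g_{2k-1}-g_{2k})\le\sum_{i<j}(-1)^{i+j+1}f(g_j-g_i).
$$
*Then every $\mathfrak D(f;\vec d)$ is boundary semiample.*

*Proof.* Order the markings by Lemma 2.1.1 and apply Proposition 4.1.1 to $h(I)=f(d(I))$. For a non-interval $I$, the hypothesis with $g_i=d_1+\dots+d_{t_i}$ reads $h(I)\le\widehat h(I)$. ∎

For $k=2$, the hypothesis is the F-inequality
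$$
f(a)+f(b)+f(c)+f(a+b+c)\ge f(a+b)+f(a+c)+f(b+c),
$$
where $a,b,c$ are the successive differences of the $g_i$.

### 4.3. The second criterion

The other semiampleness criterion of [F14, §6] comes from the statement below. The induction and the constants are Fedorchuk's. We use forgetful maps in place of weightings, so that no tree has to be carried through the induction.

**Theorem 4.3.1.** *Let $f\colon G\to\mathbb Q$ be even and subadditive, hence non-negative. Suppose that*
$$
\begin{aligned}
&\bigl(f(b)-f(a)+f(a+b)\bigr)f(A)+\bigl(f(a)-f(b)+f(a+b)\bigr)f(B)\\
&\qquad+\bigl(f(a)+f(b)-f(a+b)\bigr)f(a+b)\ \ge\ 2f(a+A)f(a+b)
\end{aligned}
$$
*whenever $a,b,A,B$ are the sums of $\vec d$ over the four parts of a partition of $[n]$. Then $\mathfrak D(f;\vec d)$ is boundary semiample.*

*Proof.* The case $n=3$ is trivial. Let $n\ge4$ and fix $[C]$. Choose distinct $i,j\in[n-1]$ in a minimal $I$ with $[C]\in\Delta_I$, or arbitrarily if $C$ is smooth. No boundary divisor through $[C]$ separates $i$ from $j$.

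Put $a=d_i$ and $b=d_j$. Merging these two entries into $a+b$ gives a class on $\overline M_{0,n-1}$ that is boundary semiample by induction. Its pullbacks $D_i$ and $D_j$, under forgetting $i$ and $j$ respectively, are then boundary semiample too.

Set $\gamma=\frac12(f(a)+f(b)-f(a+b))$. By subadditivity, there are $\alpha,\beta\ge0$ with $\alpha+\beta=1$ such that
$$
\alpha f(a+b)=f(a)-\gamma,\qquad\beta f(a+b)=f(b)-\gamma .
$$
The standard pullback formulas [AC] say, in our notation, that forgetting $j$ pulls $\Delta_I$ back to $\Delta_I+\Delta_{I\cup\{j\}}$. Together with Lemma 2.2.1 for $\gamma(\xi_i-\xi_j)^2$, they give
$$
\mathfrak D(f;\vec d)=\alpha D_j+\beta D_i+\sum_{|I\cap\{i,j\}|=1}c_I\Delta_I .
$$
By symmetry, it suffices to consider $I\ni i$. We have $c_{\{i\}}=\gamma+\alpha f(a+b)-f(a)=0$. For any other $I$, put $A=d(I)-a$ and $B=-a-b-A$. Then
$$
c_I=\gamma+\alpha f(B)+\beta f(A)-f(a+A).
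$$
If $f(a+b)>0$, the hypothesis says that $c_I\ge0$. If $f(a+b)=0$, subadditivity gives $f(a)=f(b)$ and $f(A)=f(B)$, so $c_I=f(a)+f(A)-f(a+A)\ge0$. The last sum is therefore an effective boundary divisor avoiding $[C]$. ∎

### 4.4. An example

Let $f(r)=r(m-r)$ for $0\le r\le m$. Then $Q_f(x)=m\sum x_k^2-(\sum x_k)^2$, which is balanced. Formula (3.1.3) becomes
$$
\mathfrak D(f;\vec d)=m\sum_I\bigl(\|x(S_I)\|^2-\|v_{|S_I|}\|^2\bigr)\Delta_I .
$$
Up to a scalar, these are the level one $\mathfrak{sl}_m$ conformal blocks divisors [F14, §5.3]. For $\vec d=(1,\dots,1,0)$, this is one of the expressions in [CG, Theorem H].
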